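\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{{\mathtt M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cur}{{\mathbf j}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A short construction of quasi-periodic solutions for NLW on compact Lie groups and homogeneous manifolds, and a counterexample for NLS}
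\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Berti, Corsi and Procesi asserts that the forced NLW and NLS equations have quasi-periodic solutions, for most frequencies along a diophantine direction, on every compact Lie group or homogeneous manifold. We give a short proof of the whole statement for NLW. The same proof covers NLS on tori, NLS with a central nonlinearity on any compact Lie group, and NLS with one frequency. It combines a least squares iteration with a maximum principle on the Fourier lattice, and it needs no tame estimate for the inverse linearised operators. The statement for NLS cannot be recovered in full, because it is false. On $SU(2)\times SU(2)$ we construct a smooth forced linear Schr\"odinger equation which, for arbitrarily small values of the coupling, has no quasi-periodic solution for almost every frequency along the given direction.
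\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Bourgain \cite{B1,B2}, quasi-periodic solutions of Hamiltonian PDEs in several space dimensions have often been constructed by a Newton iteration in which the linearised operators are inverted by a multiscale analysis. Berti and Bolle \cite{BB1,BB2} developed this method in Sobolev spaces on tori, and Berti, Corsi and Procesi \cite{BCP} applied it to compact Lie groups. In this paper we shorten the method considerably, and we find a limit to its scope.

We consider the forced wave and Schr\"odinger equations
\begin{equation}\label{pde}
u_{tt}-\Delta u+mu=\e f(\om t,x,u),\qquad
\ii u_t-\Delta u+mu=\e{\mathtt f}(\om t,x,u),\qquad x\in\M,
\end{equation}
with $m>0$. As in \cite{BCP}, $\M=G/G_0$, where $G$ is the product of a simply connected compact Lie group and a standard torus, and $G_0$ is a closed subgroup. The metric is induced by the Killing form and the flat metric. Every connected compact Lie group, and every connected manifold homogeneous under a compact Lie group, has this form; a disconnected one is treated component by component.

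The nonlinearity $f$ is real, and ${\mathtt f}=\partial_{\bar u}H$ with $H$ real. Both are of class $C^q$ in the real sense. The frequency is
\begin{equation}\label{dioph}
\om=\la\bar\om,\quad \la\in\I:=[1/2,3/2],\quad |\bar\om|_1\le1,\quad
|\bar\om\cdot l|\ge2\gamma_0|l|^{-d}\quad\forall\, l\in\Z^d\setminus\{0\}.
\end{equation}
Quasi-periodic solutions of \eqref{pde} correspond to solutions on $\T^d\times\M$ of
\begin{equation}\label{eq}
(\om\cdot\partial_\f)^2u-\Delta u+mu=\e f(\f,x,u),\qquad
\ii\om\cdot\partial_\f u-\Delta u+mu=\e{\mathtt f}(\f,x,u).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{dioph}. Consider NLW on {\rm any} $\M$ as above, or NLS in one of the following cases:
\begin{itemize}
\item[\rm(a)] $\M$ is a Lie group and $\mathtt f$ is invariant under conjugation in $x$ (no restriction if $\M$ is a torus);
\item[\rm(b)] $\M$ is arbitrary and $d=1$.
\end{itemize}
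There are $s,q$ with the following property. For every nonlinearity of class $C^q$ and every small $\e\ge0$ there exist $u_\e\in C^1(\I,H^s(\T^d\times\M))$ and a closed, Cantor-like set $\mathcal C_\e\subset\I$ such that $u_\e(\la)$ solves \eqref{eq} for all $\la\in\mathcal C_\e$, and
$$
\sup_{\la\in\I}\|u_\e(\la)\|_s\to0,\qquad \meas(\mathcal C_\e)\to1\qquad\mbox{as }\e\to0.
$$
If the nonlinearity is $C^\infty$, then $u_\e(\la)\in C^\infty(\T^d\times\M)$ for $\la\in\mathcal C_\e$.
\end{theorem}

For NLW this is the main theorem of \cite{BCP} at full strength. We do not need the quadratic diophantine condition assumed there; on flat tori it had already been removed by Berti and Maspero \cite{BM}. For NLS, the theorem of \cite{BCP} is stated without (a) or (b). We do not prove that statement, since it is false.

\begin{theorem}\label{counter}
Let $\M=SU(2)\times SU(2)$, $d\ge2$, $m>0$, and assume \eqref{dioph}. There are $V\in C^\infty(\T^d\times\M,\R)$ and $g\in C^\infty(\T^d\times\M,\C)$ such that, for every $\e=2^{-k}$, $k\ge1$, and almost every $\la\in\I$, the equation
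$$
\ii\om\cdot\partial_\f u-\Delta u+mu=\e(g-Vu)
$$
has no solution in $L^2(\T^d\times\M)$.
\end{theorem}

Here $g-Vu=\partial_{\bar u}(2\,{\rm Re}(g\bar u)-V|u|^2)$, so all the hypotheses of \cite{BCP} hold. The gap in \cite{BCP} lies in the measure estimates of its Section 3.2, on which those for NLS are modelled. There the dimension of a box of size $N$ centred at a space index $j_0$ is bounded by $CN^{d+\dim G}$, uniformly in $j_0$. On a non-commutative group this fails, because the multiplicities are unbounded as $|j_0|\to\infty$. The gap does not concern the abstract theorems of \cite{BCP}, nor their applications with bounded multiplicities, such as \cite{BM} and the central case of \cite{CHP}. For NLW we get around it in Proposition \ref{separation}. Our results leave NLS with $d\ge2$ and a general nonlinearity undecided on other manifolds, for instance on the spheres.

On tori Theorem \ref{main} is due to \cite{BB1,BB2}, and periodic solutions on homogeneous manifolds were constructed by Berti and Procesi \cite{BP}. The later works \cite{BM,CHP} use the abstract theorems of \cite{BCP} as they stand, and the monograph \cite{BB3} uses a multiscale analysis of the same kind.

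\smallskip\noindent
{\it The ideas of the proof.} In \cite{BB1,BB2,BCP} one proves tame estimates in high Sobolev norms for the inverse linearised operators. This takes an algebra of decay norms, a reduction to the bad sites by left inverses, and a multiscale induction interlaced with the Nash--Moser one. We replace all of this by two independent arguments.
\begin{enumerate}
\item The nonlinear iteration needs only an $L^2$ property. A datum with frequencies at most $N$ should have an approximate preimage with frequencies at most $2N$, of polynomial size and with relative error $1/N$. On dyadic scales these errors are summable. A single inequality then gives convergence, $C^1$ dependence on $\la$ and $C^\infty$ regularity (Section \ref{sec:nm}).
\item This property is checked for one fixed operator, the linearisation at the limit function. A pointwise inequality with contraction factor $1/2$ lets us cut a function, at negligible cost, along any surface in Fourier space which avoids the resonant sites. The same cut gives the inequality at the next scale and the approximate preimage (Section \ref{sec:ms}).
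\end{enumerate}

Several ingredients are borrowed. Approximate solutions of the linearised equation go back to Moser \cite{M}, slowly increasing scales appear in \cite{Ho,B2}, and damped least squares in \cite{L}. The multiscale argument descends from \cite{FS,DK}. The set $\mathcal C_\e$ is defined through the limit function as in \cite{BCP}. Lemma \ref{chains} is Bourgain's separation lemma \cite{B2}, in the form of \cite{BB2,BCP,BM}. The counting of resonant sites by eigenvalue variation comes from \cite{BB1,BB2}, and the narrowness of the resonances of NLW at high frequency is exploited in \cite{B2,W}. We prove all that we use, apart from textbook facts.

Theorem \ref{counter} is proved in Section \ref{sec:counter}, which is independent of the rest. Inside a large eigenspace of $SU(2)$, a wave drifts in one direction along the level curves of a weak potential, as in the quantum Hall effect \cite{Ha}. The second factor supplies a spin, whose flips shift the time frequency. We arrange the flips so that a level curve runs to infinity in the frequency lattice, where it carries away the mass injected by the forcing. Transport in the frequency lattice is known in physics for strongly driven spins \cite{MRH,CMC}. Here the large multiplicities allow it for arbitrarily weak potentials.

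\section{An implicit function theorem with parameters}\label{sec:setting}

Norms on $\R^n$ are euclidean, and $\av k:=\max(1,|k|)$. We use two properties of $\M$, recalled in Section \ref{sec:lie}.
\begin{itemize}
\item[(A1)] There is an orthogonal decomposition $L^2(\M,\C)=\bigoplus_{j\in\Lambda_+}\NN_j$. The index set lies in a lattice $\Lambda\subset\R^r$ whose scalar products belong to ${\mathfrak z}^{-1}\Z$, for some integer $\mathfrak z\geq1$. On $\NN_j$ the operator $-\Delta+m$ equals
$$
\mu_j:=|j+\rho|^2-|\rho|^2+m\ge|j|^2+m,\qquad\mbox{where }\rho\in\Lambda.
$$
\item[(A2)] $\NN_j\NN_{j'}\subset\bigoplus_{|j''-j'|\le|j|}\NN_{j''}$, and $\overline{\NN_j}=\NN_{j^*}$ with $|j^*|=|j|$.
\end{itemize}
For NLS we identify $\C$ with $\R^2$, so that multiplication by $\ii$ becomes a real antisymmetric matrix $\mathcal J$. Both equations then read
$$
F(\la,u):=D(\la)u-\e f(\f,x,u)=0,
$$
where $u$ has values in $\R$ or $\R^2$ and $\partial_uf$ is symmetric. Linear operators are extended to the complexified spaces.

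A {\it site} is an index $k=(l,j)\in\Z^d\times\Lambda_+$, and $B(k,R)$ is the set of sites at distance at most $R$ from $k$. We write $u_k$ for the component of $u$ along $e^{\ii l\cdot\f}\NN_j$, and $|u_k|$ for its $L^2$ norm. Then $\|u\|_s^2:=\sum_k\av k^{2s}|u_k|^2$ defines a norm on $H^s(\T^d\times\M)$. The operator $D(\la)$ acts on $u_k$ as the hermitian matrix $D_j(\om\cdot l)$, where
$$
D_j(\theta):=\mu_j-\theta^2\quad\mbox{for NLW},\qquad D_j(\theta):=\mu_j+\ii\theta\mathcal J\quad\mbox{for NLS}.
$$
Let $\one_A$ be the projector on a set $A$ of sites. Let $\Pi_N:=\one_{B(0,N)}$, with range $E_N$, and $\Pi_N^\perp:=1-\Pi_N$. We fix
$$
\nu:=d+r+\dim\M.
$$
Then $H^\nu\subset L^\infty$. For $R$ large, a ball of radius $R$ contains at most $R^\nu$ sites, and $\dim E_R\le R^\nu$ by Weyl's law.

\subsection{Linear operators and matrices}

The linearised operator is $L(\la,u)=D(\la)+T$, where $T$ is the multiplication by $b=-\e\,\partial_uf(\cdot,u)$. Its blocks satisfy
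\begin{equation}\label{decay}
\sum_{k':\,|k'-k|\ge R}\|T_k^{k'}\|\le C\|b\|_{a+3\nu}\av R^{-a},\qquad a,R\ge0,
\end{equation}
where $\|\cdot\|$ is the $L^2$ operator norm. Indeed $\|b_{k''}\|_{L^\infty}\le C\av{k''}^{-a-2\nu}\|b\|_{a+3\nu}$. By (A2), $b_{k''}$ couples $k$ only to the $O(\av{k''}^\nu)$ sites of $B(k,|k''|)$. Summing over $|k''|\ge R$ gives \eqref{decay}.

We denote by $L_{R,k}$ the compression of $L$ to $B(k,R)$. The next definitions depend on two positive integers $\sigma,\tau$.

\begin{defi}{\bf (Solvability)}
$L$ is $(N,c)$-{\rm solvable} if for every $g\in E_N$ there is $h\in E_{2N}$ with
$$
\|Lh-g\|_0+N^{-\sigma}\|h\|_0\le cN^{-1}\|g\|_0.
$$
\end{defi}

Using the same $h$, one sees that
\begin{equation}\label{stable}
L\mbox{ is $(N,c)$-solvable and }\|(L'-L)\Pi_{2N}\|\le N^{-\sigma}
\ \Longrightarrow\ L'\mbox{ is $(N,2c)$-solvable}.
\end{equation}

\begin{defi}{\bf (Singular and resonant sites, chains)}
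A site $k=(l,j)$ is {\rm singular} if $D_j(\om\cdot l)$ has an eigenvalue in $(-1,1)$. It is $R$-{\rm resonant} if it is singular and $L_{R,k}$ has an eigenvalue in $(-R^{-\tau},R^{-\tau})$. A $\Gamma$-{\rm chain} of length $\ell$ is a sequence of distinct sites $k_0,\dots,k_\ell$ with $|k_{p+1}-k_p|\le\Gamma$.
\end{defi}

\subsection{The two abstract results}

\begin{theorem}\label{nm}{\bf (Nash--Moser)}
Let $s_1\ge\nu$ be an integer, let $S:=s_1+5\sigma+8$, and let $f\in C^q$ with $q\ge S+3$. Let $N_0$ be a large integer and $\e N_0^{S+1}\le1$. Then there is $u_\e\in C^1(\I,H^{s_1})$, with norm at most $2/N_0$, such that $F(\la,u_\e(\la))=0$ whenever
\begin{equation}\label{solv}
L(\la,u_\e(\la))\mbox{ is $(N,1)$-solvable for all integers }N\ge N_0.
\end{equation}
If $f\in C^\infty$, then $u_\e(\la)$ is smooth for these $\la$.
\end{theorem}

\begin{theorem}\label{ms}{\bf (Multiscale)}
Let $\chi\ge1$ and $\tau\ge4\nu$ be integers, let $N_0$ be large, and set
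\begin{equation}\label{par1}
\sigma:=2\tau,\qquad a:=4\tau(\chi+4),\qquad R_0:=\lfloor N_0^{1/(\chi+4)}\rfloor.
\end{equation}
Assume that the self-adjoint operator $L=D(\la)+T$ satisfies
\begin{itemize}
\item[\rm(H1)] $\sum_{k':\,|k'-k|\ge R}\|T_k^{k'}\|\le N_0^{-2\tau}\av R^{-a}$ for all $k$ and all $R\ge0$,
\end{itemize}
and that, for all integers $R\ge R_0$,
\begin{itemize}
\item[\rm(H2)] $\|L_{R,0}^{-1}\|\le R^\tau$,
\item[\rm(H3)] every $R^3$-chain of $R$-resonant sites has length less than $R^\chi$.
\end{itemize}
Then $L$ is $(N,1)$-solvable for all integers $N\ge N_0$.
\end{theorem}

\section{Applications to NLW and NLS}

\subsection{Harmonic analysis}\label{sec:lie}

Properties (A1)--(A2) are standard; see \cite{BtD}. Let $\Lambda$ be the weight lattice of $G$, on which the scalar product is rational, and let $\rho$ be half the sum of the positive roots. Let $\NN_j$ consist of the right $G_0$-invariant matrix coefficients of the irreducible representation $V_j$ of highest weight $j$, and let $\Lambda_+:=\{j:\NN_j\ne0\}$. Then (A1) is the Peter--Weyl theorem together with the formula for the Casimir operator. Every highest weight of $V_j\otimes V_{j'}$ has the form $j'+w$, where $w$ is a weight of $V_j$, and $|w|\le|j|$. Complex conjugation corresponds to passing to the dual representation. This gives (A2).

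In case (a) of Theorem \ref{main} we work throughout with functions which are central in $x$. Then $\NN_j$ is replaced by the span of a character, so that $\dim\NN_j=1$.

\subsection{Chains of singular sites}

From now on $R_0$ is large. We require that, for all integers $R\ge R_0$,
\begin{equation}\label{quad}
|p_0+\om\cdot P\om|\ge R^{-d^2-3}
\end{equation}
whenever $p_0\in\Z\setminus\{0\}$ and $P\in\Z^{d\times d}$ satisfy $|p_0|,|P_{ii'}|\le R$. If \eqref{quad} fails for some $\la\in\I$, then $|\bar\om\cdot P\bar\om|\ge2/9$. So each pair $(p_0,P)$ excludes a set of $\la$ of measure $O(R^{-d^2-3})$, and each $R$ excludes a set of measure $O(R^{-2})$.

\begin{lemma}\label{chains}{\bf (Length of chains)}
There is an integer $\kappa=\kappa(d,r)\ge1$ such that the following holds if \eqref{quad} does. Let $\Gamma\ge R_0$ be an integer. A $\Gamma$-chain of singular sites in which at most $\Gamma$ sites share the same $j$ has length less than $\Gamma^\kappa$.
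\end{lemma}

\begin{proof}
We denote by $c$ various exponents depending only on $d,r$. For a chain $k_p=(l_p,j_p)$, set $y_p:=(\om\cdot l_p,j_p+\rho)$ for NLW and $y_p:=(0,j_p+\rho)$ for NLS. Let $\Phi((t,j),(t',j')):=j\cdot j'-tt'$. Since the sites are singular, $\Phi(y_p,y_p)$ is $O(1)$ for NLW and $|\om\cdot l_p|+O(1)$ for NLS. In both cases, expanding $\Phi(y_{p'},y_{p'})$ around $y_p$ gives
\begin{equation}\label{bil}
|\Phi(y_p,y_{p'}-y_p)|\le C|k_{p'}-k_p|^2.
\end{equation}

{\it Step 1.} Let $K\ge R_0$ be an integer. Suppose that a subspace $W$ has a basis $y_{p_i}-y_p$, $1\le i\le n$, with $|k_{p_i}-k_p|\le K$. We claim that $\Phi$ is non-degenerate on $W$ and that the $\Phi$-orthogonal projection satisfies $|\pi_Wy_p|\le K^c$.

By \eqref{bil} and Cramer's rule it suffices to bound the Gram determinant from below by $K^{-c}$ in modulus. Write the basis vectors as $(t_i,v_i)\in\R\times\Lambda$. Let $Y:=(v_i\cdot v_{i'})$, and let $A\ge0$ be its adjugate matrix. The Gram determinant is
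$$
\det(Y-tt^T)=\det Y-t\cdot At.
$$
If $\det Y\ne0$, we multiply by ${\mathfrak z}^n$ and apply \eqref{quad} with $R=K^c$. If $\det Y=0$, then $t\cdot At=\det(Y+tt^T)>0$, this being the euclidean Gram determinant. Hence $At\neq0$. The entries of ${\mathfrak z}^nAt$ have the form $\om\cdot l$ with $|l|\le K^c$, so $|At|\ge K^{-c}$ by \eqref{dioph}. Thus $t\cdot At\ge|At|^2/\|A\|\ge K^{-c}$.

{\it Step 2.} Let $\ell_0:=\Gamma$ and $\ell_{i+1}:=\ell_i^{c_0}$, with $c_0$ a large integer, and suppose that the chain has length $\ell_{r+2}$. Let $n_i$ be the least dimension spanned by the differences $y_p-y_{p'}$ over a segment of length $\ell_i$. Since $0\le n_0\le\dots\le n_{r+2}\le r+1$, we have $n_i=n_{i+1}$ for some $i$.

Take a segment of length $\ell_{i+1}$ whose differences span a space $W$ of this dimension. The differences over each of its segments of length $\ell_i$ also span $W$. By Step 1 with $K=\Gamma\ell_i$, all its points satisfy $|\pi_Wy_p|\le\ell_i^c$. As $y_p-y_{p'}=\pi_W(y_p-y_{p'})$, the $j_p$ take at most $\ell_i^c$ values on it. Hence $\ell_{i+1}\le\Gamma\ell_i^c$, which is false for $c_0>c+1$. We may take $\kappa:=c_0^{r+2}$.
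\end{proof}

\subsection{Measure estimates and separation of the resonant sites}

We fix, in this order,
\begin{equation}\label{par2}
\beta:=(3\kappa+3)d+1,\qquad{\mathfrak e}:=(2\nu+5)\beta,\qquad\chi:=\kappa{\mathfrak e},\qquad\tau:=(\chi+3)d.
\end{equation}
Let $L(\la)=D(\la)+T(\la)$, where $T(\la)$ is the multiplication by a real symmetric $b(\la)$ which is small in $C^1(\I,L^\infty)$. Let $L(\la,\theta)$ be obtained by replacing $D_j(\om\cdot l)$ with $D_j(\om\cdot l+\theta)$. Multiplication by $e^{\ii l\cdot\f}$ conjugates $L(\la)_{R,(l,j)}$ to $L(\la,\om\cdot l)_{R,(0,j)}$.

Let $\Theta_{R,j}(\la)$ be the set of $\theta\in\R$ such that $D_j(\theta)$ has an eigenvalue in $(-2,2)$ and $L(\la,\theta)_{R,(0,j)}$ has one in $(-2R^{-\tau},2R^{-\tau})$. Consider the bound
\begin{equation}\label{theta}
\meas\,\Theta_{R,j}(\la)\le R^{{\mathfrak e}-\tau-2\beta}.
\end{equation}
Let $\mathcal C$ be the set of $\la\in\I$ which satisfy, for all integers $R\ge R_0$, conditions \eqref{quad} and (H2), and also \eqref{theta} for $|j|\le R^\beta$. It is closed; for \eqref{theta} this follows from Fatou's lemma.

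\begin{lemma}\label{measure}
$\meas(\I\setminus\mathcal C)\le C/R_0$.
\end{lemma}

\begin{proof}
Let $A(t)$ be hermitian $n\times n$ matrices with $A'(t)\le-c<0$ on an interval. By the min-max principle every ordered eigenvalue decreases at rate at least $c$. Hence
\begin{equation}\label{wegner}
\meas\{t:A(t)\mbox{ has an eigenvalue in }(-\eta,\eta)\}\le2n\eta/c.
\end{equation}
Let $\alpha:=2$ for NLW and $\alpha:=1$ for NLS, and fix $t\in\R$. The operator $\la^{-\alpha}L(\la,\la t)$ is the sum of a constant one and of $\la^{-\alpha}(-\Delta+m+b(\la))$. Since $m>0$ and $b$ is small, its $\la$-derivative is at most $-c<0$.

Taking $t=0$, we see that (H2) fails on a set of measure $O(R^{\nu-\tau})$. For $|j|\le R^\beta$, the set $\{\la:\la t\in\Theta_{R,j}(\la)\}$ has measure $O(R^{\nu\beta-\tau})$, and it is empty unless $|t|\le CR^{2\beta}$. Therefore
$$
\int_\I\sum_{|j|\le R^\beta}\meas\,\Theta_{R,j}(\la)\,d\la\le CR^{(2\nu+2)\beta-\tau}.
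$$
By Chebyshev's inequality, \eqref{theta} fails for some such $j$ on a set of measure $O(R^{-\beta})$. In total each $R$ excludes a set of measure $O(R^{-2})$.
\end{proof}

\begin{prop}\label{separation}{\bf (Separation)}
If $\la\in\mathcal C$, then {\rm(H3)} holds for NLW, and for NLS in cases {\rm(a)} and {\rm(b)}.
\end{prop}

\begin{proof}
Suppose that there is an $R^3$-chain of $R$-resonant sites of length $R^\chi$. We first show that, if $j$ satisfies \eqref{theta} (and $|j|\le R^\beta$ for NLW), then at most $R^{\mathfrak e}$ of its sites have space index $j$.

Let $(l,j)$ be such a site. For $|\theta-\om\cdot l|\le1$, the $\theta$-derivative of $L(\la,\theta)_{R,(0,j)}$ is $O(R^\beta)$. So the interval of radius $R^{-\tau-2\beta}$ around $\om\cdot l$ lies in $\Theta_{R,j}(\la)$. These intervals are disjoint, because $0<|l-l'|\le R^{\chi+3}$ implies $|\om\cdot(l-l')|\ge\gamma_0R^{-\tau}$. By \eqref{theta} there are at most $R^{\mathfrak e}$ of them.

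If this bound holds for every $j$ in the chain, we contradict Lemma \ref{chains} with $\Gamma=R^{\mathfrak e}$. It remains to deal with the indices $|j|>R^\beta$.

{\it NLW.} If the chain has a site with $|j|>R^\beta$, take a segment of length $R^{3\kappa}$ containing it. Its diameter is at most $R^{3\kappa+3}$, so all its sites have $|j|\ge R^\beta/2$. Being singular, they satisfy
$$
\big||\om\cdot l|-\sqrt{\mu_j}\big|\le2R^{-\beta}.
$$
On the segment, $l\ne l'$ implies $|\om\cdot(l-l')|\ge\gamma_0R^{1-\beta}$. So at most two of its sites share the same $j$. This contradicts Lemma \ref{chains} with $\Gamma=R^3$.

{\it NLS, case} (a). We show that \eqref{theta} also holds for $|j|>R^\beta$. The set $\Theta_{R,j}(\la)$ lies in the two intervals $||\theta|-\mu_j|<2$, and $L(\la,0)_{R,(0,j)}\ge\mu_j/2$. On these intervals the compression to $B((0,j),R)$ of
$$
\mu_j\theta^{-1}L(\la,\theta)=\ii\mu_j\mathcal J+\mu_j\theta^{-1}L(\la,0)
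$$
has $\theta$-derivative at most $-1/3$. Its dimension is $O(R^\nu)$, because $\dim\NN_{j'}=1$ for all $j'$. By \eqref{wegner}, $\meas\,\Theta_{R,j}(\la)\le CR^{\nu-\tau}$.

{\it NLS, case} (b). For $d=1$ the number of singular sites with a given $j$ is bounded by a constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $\e=0$ take $u_0=0$. For $\e>0$, fix the exponents by \eqref{par2} and \eqref{par1}, and set
$$
s=s_1:=a+3\nu,\qquad q:=S+3,\qquad N_0:=\lfloor\e^{-1/(S+1)}\rfloor.
$$
Theorem \ref{nm} gives a function $u_\e$ which tends to zero in $C^1(\I,H^s)$. Then $b:=-\e\,\partial_uf(\cdot,u_\e)$ is $O(\e)$ in $C^1(\I,H^s)$. By \eqref{decay}, $L(\la):=L(\la,u_\e(\la))$ satisfies (H1).

Let $\mathcal C_\e$ be the set $\mathcal C$ associated with this family. Its measure tends to $1$ by Lemma \ref{measure}. On $\mathcal C_\e$, (H2) holds by definition and (H3) holds by Proposition \ref{separation}. Theorem \ref{ms} now gives \eqref{solv}, and Theorem \ref{nm} gives the conclusion. \qed

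\section{Proof of the Nash--Moser Theorem \ref{nm}}\label{sec:nm}

\subsection{The scheme}

Let $N_n:=2^nN_0$, $\delta_n:=N_n^{-3\sigma-7}$ and $u_0:=0$. Given $u_n\in C^1(\I,E_{N_n})$, set $F_n:=F(\la,u_n)$ and $L_n:=L(\la,u_n)$. Let $A_n:E_{2N_n}\to L^2$ be the restriction of $L_n$, and let
$$
G_n:=(A_n^*A_n+N_n^{-2\sigma})^{-1}A_n^*.
$$
This operator preserves real functions, and $h=G_ng$ minimises $\|L_nh-g\|_0^2+N_n^{-2\sigma}\|h\|_0^2$ on $E_{2N_n}$. Comparison with $h=0$ gives $\|G_n\|\le N_n^\sigma$.

Let $\mathcal A_n$ be the set of $\la$ such that $L_i$ is $(N_i,2)$-solvable for all $i\le n$, and let $U_n$ be its open $\delta_n$-neighbourhood in $\I$. Choose a smooth $0\le\psi_n\le1$, supported in $U_n$, equal to $1$ within distance $\delta_n/2$ of $\mathcal A_n$, and with $|\psi_n'|\le C/\delta_n$. Define
$$
h_n:=-\psi_nG_n\Pi_{N_n}F_n,\qquad u_{n+1}:=u_n+h_n.
$$
We prove by induction that
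$$
(P_n)\qquad\|h_n\|_{s_1}+\|\partial_\la h_n\|_{s_1}\le N_n^{-\sigma-1}\quad\mbox{on }\I.
$$

At each $\la$ we use the norms $\|v\|_{s,n}:=\|v\|_s+\delta_n\|\partial_\la v\|_s$, which decrease with $n$. For integers $0\le s\le q-3$, Moser's product and composition inequalities and the chain rule give
\begin{equation}\label{moser}
\begin{aligned}
\|vw\|_{s,n}&\le C(\|v\|_{s,n}\|w\|_{\nu,n}+\|v\|_{\nu,n}\|w\|_{s,n}),\\
\|\partial_u^if(\cdot,v)\|_{s,n}&\le C(1+\|v\|_{s,n})\qquad\mbox{if }i\le2,\ \|v\|_{\nu,n}\le1.
\end{aligned}
\end{equation}
Constants may depend on $s$ and $f$, but not on $n$, $N_0$ or $\e$.

\subsection{Iterative step}

Assume $(P_i)$ for all $i<n$.

\begin{lemma}\label{step1}
For $i\le n$ we have, on $U_i$,
$$
\|h_i\|_{0,i}\le CN_i^\sigma\|F_i\|_{0,i},\qquad
\|(1-L_iG_i)\Pi_{N_i}F_i\|_{0,i}\le CN_i^{-1}\|F_i\|_{0,i}.
$$
\end{lemma}

\begin{proof}
We have $\|A_i\|+\|\partial_\la A_i\|\le CN_i^2$ on $\I$. By \eqref{stable}, $L_i$ is $(N_i,4)$-solvable on $U_i$. The minimising property then gives $\|(1-L_iG_i)\Pi_{N_i}\|\le4/N_i$. Differentiating the formula for $G_i$ gives
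$$
\|\partial_\la G_i\|+\|\partial_\la(A_iG_i)\|\le CN_i^{3\sigma+6}=C/(\delta_iN_i).
$$
Both estimates follow by Leibniz' rule.
\end{proof}

\begin{lemma}\label{step2}
For every integer $s\in[S,q-3]$ we have $\|F_n\|_{0,n}\le C(s)\,\e N_0^sN_n^{-s}$ on $U_n$.
\end{lemma}

\begin{proof}
On $U_n$ we have $\psi_i=1$ for $i<n$. For these $i$ put $r_i:=F_{i+1}-\Pi_{N_i}^\perp F_i$. Then
\begin{equation}\label{rem}
r_i=(1-L_iG_i)\Pi_{N_i}F_i+Q_i=\Pi_{N_i}F_i+D(\la)h_i+b_ih_i,
\end{equation}
where $Q_i$ is the quadratic Taylor remainder and $b_i:=-\e\int_0^1\partial_uf(\cdot,u_i+th_i)\,dt$. For $i\le n$ let
$$
X_i:=\e N_0^s+\sum_{p<i}\big(\|r_p\|_{s,p}+N_p^s\|r_p\|_{0,p}\big).
$$
The relation $F_{i+1}=\Pi_{N_i}^\perp F_i+r_i$ and the bound $\|F_0\|_{s,0}\le C\e$ give first $\|F_i\|_{s,i}\le CX_i$, and then
\begin{equation}\label{low}
\|F_i\|_{0,i}\le CN_i^{-s}X_i.
\end{equation}
Since $h_i\in E_{2N_i}$ and $X_i$ increases, Lemma \ref{step1} yields
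$$
\|h_i\|_{0,i}\le CN_i^{\sigma-s}X_i,\qquad\|u_i\|_{s,i}+\|h_i\|_{s,i}\le CN_i^\sigma X_i.
$$

Now let $i<n$. The first formula in \eqref{rem} and $(P_i)$ give
$$
\|r_i\|_{0,i}\le CN_i^{-1}\|F_i\|_{0,i}+C\|h_i\|_{\nu,i}\|h_i\|_{0,i}\le CN_i^{-s-1}X_i.
$$
In particular $\|\Pi_{4N_i}r_i\|_{s,i}\le CX_i/N_i$. By the second formula and (A2),
$$
\Pi_{4N_i}^\perp r_i=\Pi_{4N_i}^\perp\big((\Pi_{2N_i}^\perp b_i)h_i\big).
$$
Since $\|\Pi_{2N_i}^\perp b_i\|_{\nu,i}\|h_i\|_{s,i}\le\|b_i\|_{s,i}\|h_i\|_{\nu,i}$, we get from \eqref{moser}
$$
\|\Pi_{4N_i}^\perp r_i\|_{s,i}\le C\|b_i\|_{s,i}\|h_i\|_{\nu,i}\le C(\e+N_i^\sigma X_i)N_i^{-\sigma-1}\le CX_i/N_i.
$$
Altogether
$$
X_{i+1}\le(1+C/N_i)X_i.
$$
As $\sum N_i^{-1}\le2$, we obtain $X_n\le C\e N_0^s$. The lemma follows from \eqref{low}.
\end{proof}

The two lemmas with $s=S$ give, on $U_n$,
$$
\|h_n\|_{s_1}+\|\partial_\la h_n\|_{s_1}\le C\delta_n^{-1}N_n^{s_1+\sigma-S}\e N_0^S\le CN_0^{-1}N_n^{-\sigma-1}.
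$$
Since $h_n$ is supported in $U_n$, this proves $(P_n)$ for $N_0$ large.

\subsection{Convergence and regularity}

By $(P_n)$, the series $u_\e:=\sum h_n$ converges in $C^1(\I,H^{s_1})$, and its norm is at most $2/N_0$. Moreover $\|L(\la,u_\e)-L_n\|\le N_n^{-\sigma}$. If $\la$ satisfies \eqref{solv}, then \eqref{stable} shows that $\la\in\mathcal A_n$ for all $n$. By Lemma \ref{step2}, $F(\la,u_\e(\la))=\lim F_n=0$. If $f\in C^\infty$, the two lemmas give $\|h_n(\la)\|_0=O(N_n^{-s})$ for every $s$. Since $h_n\in E_{2N_n}$, the function $u_\e(\la)$ is smooth. \qed

\section{Proof of the multiscale Theorem \ref{ms}}\label{sec:ms}

In this section $u$ denotes a function with finitely many non-zero components. We put $|u|_A:=\sup_{k\in A}|u_k|$, and $|u|_\infty$ is the supremum over all sites.

\begin{defi}{\bf (Good sites)}
A site $k$ is $R$-{\rm good} if, for all $u$,
$$
|u_k|\le R^{2\tau}|Lu|_{B(k,R)}+\tfrac12|u|_\infty.
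$$
\end{defi}

We shall prove, for all integers $N\ge R_0$,
$$
(G_N)\qquad\mbox{every site which is not $N$-resonant is $N$-good.}
$$

\subsection{Cutting away from the resonant sites}

\begin{lemma}\label{maxp}{\bf (Maximum principle)}
Let $R\ge R_0$. If all the sites of $B(k,R^2)$ are $R$-good, then $|u_k|\le3X$, where
$$
X:=R^{2\tau}\big(|Lu|_{B(k,2R^2)}+R^{-a}|u|_\infty\big).
$$
\end{lemma}

\begin{proof}
Let $k'\in B(k,R^2)$ and $u':=\one_{B(k',2R)}u$. By (H1), $|Lu-Lu'|_{B(k',R)}\le R^{-a}|u|_\infty$. Applying the definition to $u'$ gives
$$
|u_{k'}|\le X+\tfrac12|u|_{B(k',2R)}.
$$
Iterating from $k$, we get $|u_k|\le2X+2^{-R/2}|u|_\infty\le3X$.
\end{proof}

\begin{lemma}\label{cut}{\bf (Cutting)}
Let $N\ge N_0$ and $R:=\lfloor N^{1/(\chi+4)}\rfloor$, and assume $(G_R)$. Let $A$ be a finite non-empty set of sites, and let $A'$ be its closed $N$-neighbourhood. There is a set $\Omega$, with $A\subset\Omega\subset A'$, such that for all $u$
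$$
\big|[L,\one_\Omega]u\big|_\infty\le N^{\tau/2}\big(|Lu|_{A'\setminus A}+N^{-3\tau}|u|_\infty\big).
$$
\end{lemma}

\begin{proof}
Let $A_1$ be the union of $A$ and of all the $R^3$-chains of $R$-resonant sites which start within distance $R^3$ of $A$. By (H3), $A_1$ lies within distance $R^{\chi+3}$ of $A$. A site $k$ with $0<\dist(k,A_1)\le R^3$ therefore belongs to $A'\setminus A$. It is not $R$-resonant, so it is $R$-good. Set
$$
\Omega:=\{k:\dist(k,A_1)\le R^3/2\},\qquad Z:=\{k:|\dist(k,A_1)-R^3/2|\le R\}.
$$
Lemma \ref{maxp} applies at each $k\in Z$, and $B(k,2R^2)\subset A'\setminus A$ for these $k$.

The non-zero blocks of $[L,\one_\Omega]$ are the $\pm T_k^{k'}$ with exactly one of $k,k'$ in $\Omega$. For such a pair, either $k'\in Z$ or $|k-k'|>R$. By (H1),
$$
\big|[L,\one_\Omega]u\big|_\infty\le|u|_Z+R^{-a}|u|_\infty\le4R^{2\tau}\big(|Lu|_{A'\setminus A}+R^{-a}|u|_\infty\big).
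$$
Finally $4R^{2\tau}\le N^{\tau/2}$ and $R^{-a}\le N^{-3\tau}$ for $N_0$ large.
\end{proof}

\subsection{Initialisation and inductive step}

If $k$ is not singular, then (H1) gives $|u_k|\le|(Lu)_k|+N_0^{-2\tau}|u|_\infty$, so $k$ is $N$-good. Let $k$ be singular but not $N$-resonant, and let $k\in\Omega\subset B:=B(k,N)$. From $\one_\Omega u=L_{N,k}^{-1}\one_BL\one_\Omega u$ we get
\begin{equation}\label{box}
|u_k|\le N^{\tau+\nu}\Big(|Lu|_B+\big|[L,\one_\Omega]u\big|_\infty\Big).
\end{equation}

If $R_0\le N<N_0$, take $\Omega=B$. By (H1) the commutator is at most $N_0^{-2\tau}|u|_\infty$, and $(G_N)$ follows. If $N\ge N_0$, then $(G_R)$ holds by induction, and we take $\Omega$ from Lemma \ref{cut} with $A=\{k\}$. As $\nu\le\tau/4$, \eqref{box} gives
$$
|u_k|\le2N^{7\tau/4}\big(|Lu|_B+N^{-3\tau}|u|_\infty\big).
$$
This proves $(G_N)$.

\subsection{Solvability}

Let $N\ge N_0$, and let $g\in E_N$ with $\|g\|_0=1$. By (H2), $u:=L_{2N,0}^{-1}g$ satisfies $\|u\|_0\le(2N)^\tau$. Take $\Omega$ from Lemma \ref{cut} with $A=B(0,N)$, and set $h:=\one_\Omega u\in E_{2N}$. We have $Lu=g$ on $A'\subset B(0,2N)$, and $g$ vanishes outside $A$. Hence
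$$
|Lh-g|_\infty=\big|[L,\one_\Omega]u\big|_\infty\le2^\tau N^{-3\tau/2}.
$$
Thus $\|\Pi_{3N}(Lh-g)\|_0\le CN^{-\tau}$. By (H1) and Schur's test,
$$
\|\Pi_{3N}^\perp(Lh-g)\|_0=\|\Pi_{3N}^\perp Th\|_0\le N^{-a}\|h\|_0.
$$
Therefore $\|Lh-g\|_0+N^{-2\tau}\|h\|_0\le CN^{-\tau}\le N^{-1}$. This proves Theorem \ref{ms}, and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{counter}}\label{sec:counter}

The notation of this section is independent of that of Sections \ref{sec:setting}--\ref{sec:ms}. We identify $SU(2)$ with the unit sphere $S^3\subset\C^2$, and write $(x,y)$ for the points of $\M$. We may use the round metric. Indeed, rescaling the metric amounts to rescaling $\bar\om,m,V,g$, and we only use that the components of $\bar\om$ are rationally independent.

Functions on $S^2$ are regarded as functions on $S^3$ through the Hopf map $x\mapsto z=[x_1:x_2]$. A {\it lune} is a subset of $S^2$ defined by $0<|x_1|<1$ and by $\arg(x_1/x_2)$ lying in a proper open arc. For a real $V\in C^\infty(\T^d\times S^2\times S^2)$ we set
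$$
L:=\ii\om\cdot\partial_\f-\Delta+m+V,\qquad P(g):=\inf\{\|u\|_0:Lu=g\}\in[0,\infty].
$$
The function $P$ is subadditive and homogeneous in $g$. By weak compactness it is lower semicontinuous in $(\la,g)\in\I\times L^2$.

\begin{prop}\label{gadget}
For every lune $\OO$ and every $k\ge1$ there is a real $V_k\in C_c^\infty(\T^d\times\OO\times S^2)$, with $\|V_k\|_{C^k}\le4^{-k}$, which has the following property. Let $V=V_k$ for $z\in\OO$, and let $\la\in\I$. Then there are smooth functions $g_J$ such that, as $J\to\infty$, every Sobolev norm of $g_J$ grows at most polynomially, while $P(g_J)$ grows faster than any power of $J$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{counter}]
Construct the $V_k$ in disjoint lunes and let $V:=\sum2^kV_k$, which is smooth. Proposition \ref{gadget} applies to the potential $2^{-k}V$. Let $P_{k,\la}$ be the corresponding function $P$.

Let $(e_i)_{i\geq1}$ be an orthonormal basis of eigenfunctions of the Laplacian of $\T^d\times\M$, ordered by eigenvalue. The sequence $P_{k,\la}(e_i)$ is not polynomially bounded, since otherwise Weyl's law would give $P_{k,\la}(g)\le C\|g\|_s$ for some $s$. So we can choose $0=i_0<i_1<\dots$ such that, for $\la$ outside a set of measure $2^{-n}$ and for each $k\le n$, some $i\le i_n$ satisfies $P_{k,\la}(e_i)\ge ni^n$. Put $c_i:=i^{-n}$ for $i_{n-1}<i\le i_n$. By the Borel--Cantelli lemma, $\sup_ic_iP_{k,\la}(e_i)=\infty$ for all $k$ and almost all $\la$.

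Let $g:=\sum t_ic_ie_i$, where the $t_i$ are independent and uniformly distributed on $[0,1]$. This function is smooth. If all the variables except $t_i$ are fixed, the values of $t_i$ for which $P_{k,\la}(g)\le A$ form a set of diameter at most $2A/(c_iP_{k,\la}(e_i))$. Hence, for almost all $\la$ and all $k$, $P_{k,\la}(g)=\infty$ almost surely. By Fubini's theorem almost every $g$ has the required property.
\end{proof}

It remains to prove Proposition \ref{gadget}. Constants may depend on $V_k$ and $\la$, but not on $J$. We write $O(J^{-\infty})$ for a quantity which is $O(J^{-n})$ for every $n$.

\subsection{Functions of large charge}

A function on $S^3$ has {\it charge} $J$ if $w(e^{\ii t}x)=e^{\ii Jt}w(x)$. The vector field
$$
Z:=2(x_2\partial_{\bar x_1}-x_1\partial_{\bar x_2}),\qquad\mbox{with adjoint}\quad Z^*=2(\bar x_1\partial_{x_2}-\bar x_2\partial_{x_1}),
$$
raises the charge by $2$. On functions of charge $J$, the commutation relations of $SU(2)$ read
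\begin{equation}\label{su2}
-\Delta_x=J(J+2)+Z^*Z,\qquad ZZ^*=Z^*Z+4J.
\end{equation}
The real and imaginary parts of $Z$ span the planes orthogonal to the Hopf fibres. So, for real $\zeta,\zeta'$ on $S^2$, the function ${\rm Im}(Z\zeta\,\overline{Z\zeta'})$ vanishes only where $d\zeta\wedge d\zeta'$ does.

Let $K(z)\ge-1$ be self-adjoint operators on a Hilbert space, of the form constant plus bounded and smooth in $z$. We consider smooth vector valued solutions $w$, of charge $J\ge1$, of
\begin{equation}\label{loc}
(Z^*Z+K)w=0\qquad\mbox{over an open set }U\subset S^2.
\end{equation}
By \eqref{su2} they also satisfy
\begin{equation}\label{diff}
(Z^*Z+K+4J+8)Zw=-(ZK)w.
\end{equation}
We write $\|w\|_U$ for the $L^2$ norm over $U$.

\begin{lemma}\label{local}
Let $U'\Subset U$. Then
\begin{itemize}
\item[\rm(i)] $\|Zw\|_{U'}\le CJ^{-1/2}\|w\|_U$ and $\|Z^2w\|_{U'}\le CJ^{-1/4}\|w\|_U$;
\item[\rm(ii)] if $K^{-1}$ is bounded on $U$, then $\|w\|_{U'}=O(J^{-\infty})\|w\|_U$.
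\end{itemize}
The constants depend only on $U,U'$ and on bounds for $dK$ and, in {\rm(ii)}, for $K^{-1}$.
\end{lemma}

\begin{proof}
For a real cut-off $\zeta$ and any $v$,
$$
{\rm Re}\av{Z^*Zv,\zeta^2v}=\|Z(\zeta v)\|^2-\|(Z\zeta)v\|^2.
$$
With \eqref{loc} this gives $\|Zw\|_{U'}\le C\|w\|_U$. With \eqref{diff} it then gives
$$
\|Z(\zeta Zw)\|^2+4J\|\zeta Zw\|^2\le C\|Zw\|_{\supp\zeta}\|w\|_U.
$$
This proves the first bound in (i). Inserting that bound on the right proves the second. For (ii),
$$
\|\zeta w\|^2=\av{Kw,\zeta^2K^{-1}w}=-\av{Zw,Z(\zeta^2K^{-1}w)}\le CJ^{-1/2}\|w\|_U^2,
$$
and we iterate over nested open sets.
\end{proof}

For real $\zeta$ we define the {\it current} $\cur_w[\zeta]:={\rm Im}\,(Zw,(Z\zeta)w)$, where the scalar product is taken pointwise. It is a function on $U$, linear in $d\zeta$. Pairing \eqref{loc} with $\zeta w$ gives the conservation law
\begin{equation}\label{cons}
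\int\cur_w[\zeta]=0\qquad\mbox{for all real }\zeta\in C_c^\infty(U).
\end{equation}

\subsection{Construction of the potential}

{\it An immersed punctured torus.} Identify $\OO$ with $\R^2$ by a diffeomorphism whose first coordinate is an increasing function of $|x_1|$, and whose second is a function of $\arg(x_1/x_2)$. In $\R^2$ consider
$$
\Omega:=\{\xi:\dist(\xi,\Z^2)>0.1\},\qquad Q_t:=(\tfrac14,\tfrac12)+(-t,t)^2,\qquad Q:=Q_{1/20},
$$
and the triangles
$$
T_+:=\{0\le\xi_1\le\xi_2\le1\},\qquad T_-:=\{0\le\xi_2\le\xi_1\le1\}.
$$
Let $\sigma_0,\sigma_1,\sigma_2$ be the diagonal, left and top sides of $T_+$. The sides of $T_-$ are $\sigma_i+n_i$, where $n_0:=0$, $n_1:=(1,0)$, $n_2:=(0,-1)$. Let $O_i$ be the open $0.01$-neighbourhood of the segment $\sigma_i\cap\overline\Omega$.

The integer translates of the convex sets $\overline O_i$ and $\overline Q$ are pairwise disjoint. Hence there is a diffeomorphism $\Psi$ of $\R^2$ such that
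$$
\Psi(\xi+n_i)=\xi\quad\mbox{for }\xi\in O_i,\qquad\Psi(\xi)=\xi\quad\mbox{for }\xi\in Q.
$$
To obtain it, shrink the four sets $O_i+n_i$ and $Q$, translate them along disjoint paths, and expand them again.

Define a $\Z^2$-periodic map $\pi:\Omega\to\OO$ by $\pi={\rm id}$ on $T_+$ and $\pi=\Psi$ on $T_-$. The two definitions match near the sides, so $\pi$ is a local diffeomorphism. We integrate on $\Omega$ with the pull-back of the area of $S^2$.

\smallskip\noindent
{\it The coefficients.} Choose $b_i\in C_c^\infty(O_i)$, non-negative, and positive on $\sigma_i\cap\overline\Omega$. The zeros of $b_i$ in $\overline O_i\cap\overline\Omega$ stay away from $\sigma_i$. So we can choose smooth $0\le\phi_\pm\le3$, vanishing on $T_\pm$, such that at each of these zeros $\xi$
\begin{equation}\label{phi}
\phi_+(\xi)=3\ \mbox{ if }\xi\notin T_+,\qquad\phi_-(\xi+n_i)=3\ \mbox{ if }\xi\in T_+.
\end{equation}
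Let $W$ be smooth and periodic, equal to $10$ where $\dist(\xi,\Z^2)\le0.15$ and to $0$ where $\dist(\xi,\Z^2)\ge0.2$. Put $a(\xi):=\frac14(\xi_1-\frac14)+W(\xi)$. Choose real $A_\pm\in C_c^\infty(\OO)$ such that
$$
\begin{aligned}
A_+&=a+\phi_+&&\mbox{within distance $0.01$ of }T_+,\\
A_-\circ\Psi&=a+\phi_-&&\mbox{within distance $0.01$ of }T_-,\\
A_-&=A_+&&\mbox{on }Q.
\end{aligned}
$$

Let $\eta>0$ be small. Since $\bar\om\cdot\Z^d$ is dense in $\R$, there is an injective homomorphism $\ell:\Z^2\to\Z^d$ with
$$
|\bar\om\cdot\ell(1,0)-\eta|\le\eta^2,\qquad|\bar\om\cdot\ell(0,1)|\le\eta^2.
$$
(Choose $\ell(0,1)\neq0$ last, with $\bar\om\cdot\ell(0,1)$ so small that it cannot be parallel to $\ell(1,0)$.) We define
$$
V_k:=\eta A_+(z)(3|y_1|^2-1)+\eta A_-(z)(3|y_2|^2-1)+6\sum_{i=0}^2b_i(z)\,{\rm Re}\big(e^{-\ii\ell(n_i)\cdot\f}y_1\bar y_2\big).
$$
We first fix $\eta$ small, then $\ell$, and then multiply the $b_i$ by a small constant. In this way $\|V_k\|_{C^k}\le4^{-k}$ and $b_i\le\eta^2$.

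\smallskip\noindent
{\it Invariant subspaces.} Fix $\la$. By density there are, for large $J$, vectors $l_J\in\Z^d$ with $|l_J|\le J^3$ and
$$
c_J:=J(J+2)+3+m-\om\cdot l_J\to0.
$$
Let $\mathsf S:=y_1\partial_{y_1}-\bar y_1\partial_{\bar y_1}$. For $n\in\Z^2$ and $s\in\Z$, let $\F_{n,s}$ consist of the functions $e^{\ii(l_J-\ell(n))\cdot\f}\psi(y)$, where $\psi$ has charge $1$ and $\mathsf S\psi=s\psi$. These spaces are mutually orthogonal, because $\ell$ is injective. On functions of $x$ of charge $J$ with values in $\bigoplus\F_{n,s}$ we have, over $\OO$,
$$
L=Z^*Z+K(z)+c_J,\qquad K(z):=\om\cdot\ell(n)-\Delta_y-3+V_k.
$$
The term containing $b_i$ couples $\F_{n,s}$ only to $\F_{n\pm n_i,s\pm1}$. The other terms preserve $\F_{n,s}$.

We cover $\Omega$ by open {\it patches} $\alpha$, and attach to each a space $\F_\alpha$.
\begin{itemize}
\item The {\it edge} between $T_-+n$ and $T_++n+n_i$ is the set $(O_i+n+n_i)\cap\Omega$. Its space is $\bigoplus_s\F_{n+sn_i,s}$.
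\item The {\it face} of $T_\pm+n$ is the part of its interior which lies in $\Omega$ and outside all integer translates of the sets $\supp b_i$. Its space is $\F_{n,1}$ for the sign $+$, and $\F_{n,0}$ for the sign $-$.
\end{itemize}
The map $\pi$ is injective on each patch, and $K(\pi\xi)$ preserves $\F_\alpha$ for $\xi\in\alpha$. A point lies in at most one edge and one face; if it lies in both, the space of the face is contained in that of the edge. Each $\F_{n,s}$ is contained in at most four of the $\F_\alpha$.

\begin{lemma}\label{band}{\bf (The lowest band)}
Let $\eta$ be small, independently of $\la\in\I$. The lowest eigenvalue $E(\xi)$ of $K(\pi\xi)$ on $\F_\alpha$ does not depend on the patch $\alpha\ni\xi$. It is simple, at distance at least $4\delta$ from the rest of the spectrum, for some $0<\delta\le\eta/1000$. The function $E$ is smooth and $dE$ is periodic. Moreover:
\begin{itemize}
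\item[\rm(i)] $E=\frac\eta4(\xi_1-\frac14)$ on $Q$, and $|E|\ge\eta/100$ on the rest of the strip $|\xi_2-\frac12|<\frac1{20}$;
\item[\rm(ii)] for each $n\in\Z^2$, we have $|E|\ge\eta$ throughout one of the two annuli $0.1<|\xi-n|<0.15$ and $0.2<|\xi-n|<0.25$.
\end{itemize}
\end{lemma}

\begin{proof}
Evaluation at $\f=0$ identifies the space of an edge with the functions of $y$ of charge $1$. It turns $K-\om\cdot\ell(n)$ into
$$
-\Delta_y-3+\beta\mathsf S+a_+(3|y_1|^2-1)+a_-(3|y_2|^2-1)+6b\,{\rm Re}(y_1\bar y_2),
$$
where $\beta=\om\cdot\ell(n_i)$, $a_\pm=\eta A_\pm$ and $b=b_i$. When these four parameters vanish, the kernel is spanned by $y_1,y_2$ and the next eigenvalue is $12$. When they are small, perturbation theory \cite{K} gives a smooth spectral projector of rank two for the spectrum below $1$.

Project $y_1,y_2$ and orthonormalise them. Since $|y_1|^2$ is uniformly distributed on $[0,1]$, the matrix of the operator in this basis is
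$$
\begin{pmatrix}\beta+a_+&b\\ b&a_-\end{pmatrix}
$$
up to terms quadratic in the parameters. For $b=0$ the operator commutes with $\mathsf S$, so the two basis vectors have $\mathsf S=1$ and $\mathsf S=0$, and the matrix is diagonal. In general its off-diagonal entry is therefore $b(1+O(\eta))$.

Put $e_n(\xi):=\om\cdot\ell(n)+\eta a(\xi-n)$. For $|n'-n|_\infty\le1$ we have
\begin{equation}\label{jump}
|e_{n'}-e_n|\le(\la-\tfrac14)\eta+O(\eta^2)\le\tfrac43\eta.
\end{equation}
On the edge, with $n':=n+n_i$, the diagonal entries for $K$ are, up to $O(\eta^2)$,
$$
e_{n'}(\xi)+\eta\phi_+(\xi-n'),\qquad e_n(\xi)+\eta\phi_-(\xi-n).
$$
Where $b_i>0$ the two eigenvalues are distinct. Where $b_i=0$, by \eqref{phi} and \eqref{jump}, the entry of the triangle containing $\xi$ is lower than the other by at least $\eta$. So the edges and the faces define the same simple eigenvalue. Compactness of the closed patches and periodicity give the uniform gap.

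At each point of an edge one of the two terms $\phi_\pm$ vanishes. Thus, up to $O(\eta^2)$, $E$ lies between $e_n$ and $e_{n'}$ on an edge, and it equals $e_n$ on a face.

On the strip only indices $n=(p,0)$ occur, and $|a(\xi-n)|\le1/5$. For $p\ne0$, $e_n$ has the sign of $p$ and modulus at least $\eta/4$. For $p=0$ it equals $\frac\eta4(\xi_1-\frac14)$. Over $Q$ the potential $V_k$ is exactly this scalar function. This proves (i). By \eqref{jump}, $E-\eta W$ oscillates by at most $2\eta$ within distance $0.25$ of a lattice point. Since $W=10$ on one annulus and $W=0$ on the other, (ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{gadget}}

Fix a smooth $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\zeta_0$ be the function $\chi(E/\delta)$, redefined as zero in the discs enclosed by the annuli selected in Lemma \ref{band}(ii). It is smooth, has bounded derivatives, and is supported away from $\partial\Omega$. Inside the strip it is supported in $|\xi_1-\frac14|\le\frac1{250}$.

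A {\it step} is a smooth non-decreasing function $\vartheta(\xi_2)$, going from $0$ to $1$, with $\vartheta'$ supported in $|\xi_2-\frac12|<\frac1{30}$. The associated {\it flux} is $\Phi_\vartheta(w):=\int_Q\zeta_0\,\cur_w[\vartheta]$. The next lemma is a positive commutator estimate. It says that mass crosses $Q$ in one direction only.

\begin{lemma}\label{chiral}{\bf (The flux controls the mass)}
Let $w$ be a scalar solution of charge $J$ of $(Z^*Z+E+c_J)w=0$ over $Q_{1/30}$. For every step $\vartheta$, every $n$ and $J$ large,
$$
\|w\|_{Q_{1/100}}^2\le C_n\big(J|\Phi_\vartheta(w)|+J^{-n}\|w\|_{Q_{1/30}}^2\big).
$$
\end{lemma}

\begin{proof}
Let $\frac1{100}\le t<t'<\frac1{30}$. Take a step $\tilde\vartheta$ whose derivative is positive for $|\xi_2-\frac12|\le t$ and supported in $|\xi_2-\frac12|<t'$. Apply \eqref{cons} to $\zeta_0(\vartheta-\tilde\vartheta)$, and Lemma \ref{local}(ii) near $\supp d\zeta_0$. This gives
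$$
\Phi_{\tilde\vartheta}(w)=\Phi_\vartheta(w)+O(J^{-\infty})\|w\|^2_{Q_{1/30}}.
$$
Next, pair \eqref{diff} with $\zeta_0(Z\tilde\vartheta)w$ and use Lemma \ref{local}(i):
$$
(4J+8)\Phi_{\tilde\vartheta}(w)+\int\zeta_0\,{\rm Im}\big(ZE\,\overline{Z\tilde\vartheta}\big)|w|^2=O(J^{-1/4})\|w\|^2_{Q_{t'}}.
$$
The factor ${\rm Im}(ZE\,\overline{Z\tilde\vartheta})$ has constant sign and does not vanish on $\overline Q_t$. Where $\zeta_0\ne1$, Lemma \ref{local}(ii) applies. Hence
$$
\|w\|^2_{Q_t}\le CJ|\Phi_\vartheta(w)|+CJ^{-1/4}\|w\|^2_{Q_{t'}}+O(J^{-\infty})\|w\|^2_{Q_{1/30}}.
$$
We iterate this $4n$ times over nested squares.
\end{proof}

\begin{lemma}\label{mode}{\bf (A local solution)}
For large $J$ there is a scalar function $v$ of charge $J$ over $\OO$ which solves $(Z^*Z+E+c_J)v=0$ over $Q$, with $\|v\|_\OO=1$ and $\|v\|_{Q_{1/100}}\ge c>0$.
\end{lemma}

\begin{proof}
On $Q$, $E$ is a function of $t:=|x_1|^2$ with a simple zero $t_0$. Extend it to a smooth strictly increasing function $\tilde E$ on $[0,1]$. For real $\gamma\in[0,J]$, the function $h:=(x_1/x_2)^\gamma x_2^J$ is well defined over $\OO$. A direct computation gives $Z^*Z(h\psi(t))=h\,\mathcal L\psi$, where
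$$
\mathcal L\psi:=-4t(1-t)\psi''-4\big(\gamma+1-(J+2)t\big)\psi'.
$$
This Jacobi operator is self-adjoint for the probability measure proportional to $t^\gamma(1-t)^{J-\gamma}dt$. Its eigenvalues are $4n(n+J+1)$, $n\geq0$, and its ground state is $1$. The measure has mean $\gamma/J+O(1/J)$ and variance $O(1/J)$.

So the lowest eigenvalue of $\mathcal L+\tilde E+c_J$ is $\tilde E(\gamma/J)+o(1)$, uniformly in $\gamma$. It is continuous in $\gamma$, hence it vanishes for some $\gamma$ with $\gamma/J\to t_0$. Its eigenfunction is $\psi=1+O(1/J)$ in the weighted $L^2$ norm. Let $v$ be $h\psi$, normalised. Then $|v|^2$ depends only on $t$ and concentrates at $t_0$.
\end{proof}

Take a step $\vartheta_0$ with $\vartheta_0'$ supported in $|\xi_2-\frac12|\le\frac1{200}$, and let $\vartheta_\pm:=\vartheta_0(\cdot\mp\frac1{50})$. Take $\chi_1\in C_c^\infty(Q)$ equal to $1$ on $Q_{1/30}$. We define
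$$
g_J:=e^{\ii l_J\cdot\f}y_1\;\chi_1\,(Z^*Z+E+c_J)(\vartheta_0v).
$$
It is supported over $Q\cap\supp\vartheta_0'$. Its Sobolev norms grow at most polynomially, by \eqref{su2}, interior elliptic estimates for $v$, and $|l_J|\le J^3$.

Let $u\in L^2$ solve $Lu=g_J$. After a projection we may assume that $u$ has charge $J$ in $x$. Let $u^0(x)$ be its coefficient along $e^{\ii l_J\cdot\f}y_1$.

\begin{lemma}\label{noflux}{\bf (No flux to infinity)}
$\Phi_{\vartheta_\pm}(u^0)=O(J^{-\infty})\|u\|_0^2$.
\end{lemma}

\begin{proof}
Let $u_\alpha$ be the projection of $u$ on $\F_\alpha$, regarded through $\pi$ as a function over the patch $\alpha$. Then $\sum_\alpha\|u_\alpha\|^2\le4\|u\|_0^2$. Each $u_\alpha$ solves $(Z^*Z+K+c_J)u_\alpha=0$ over $\alpha$, except over the subset $Q\cap\supp\vartheta_0'$ of the face of $T_+$. It is smooth, by elliptic regularity in $(x,y)$.

Let $(\rho_\alpha)$ be a periodic partition of unity near $\supp\zeta_0$, with $\rho_\alpha\in C_c^\infty(\alpha)$. Let $\vartheta$ be $\vartheta_+$ or $1-\vartheta_-$; it vanishes near $\supp\vartheta_0'$. We apply \eqref{cons} to $u_\alpha$ and $\rho_\alpha\zeta_0\vartheta$, and sum over $\alpha$:
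$$
0=\sum_\alpha\int\rho_\alpha\zeta_0\,\cur_{u_\alpha}[\vartheta]
+\sum_\alpha\int\rho_\alpha\vartheta\,\cur_{u_\alpha}[\zeta_0]
+\sum_\alpha\int\zeta_0\vartheta\,\cur_{u_\alpha}[\rho_\alpha].
$$
We use Lemma \ref{local} on discs of a fixed small radius which cover the relevant supports with bounded overlap. Its constants are uniform by periodicity. In particular the sums converge absolutely.

On $\supp d\zeta_0$ we have $\delta/2\le|E|\le\delta$. By the spectral gap, $K+c_J$ is uniformly invertible on $\F_\alpha$ near this set. So the second sum is $O(J^{-\infty})\|u\|_0^2$.

The third sum comes from the overlaps of an edge $\alpha$ with a face $\alpha'$, where $d\rho_\alpha=-d\rho_{\alpha'}$. There $\cur_{u_\alpha}-\cur_{u_{\alpha'}}$ is the current of the component of $u$ in the invariant space $\F_\alpha\ominus\F_{\alpha'}$. On this space $K\ge E+4\delta\ge2\delta$ near $\supp\zeta_0$. So the third sum is also $O(J^{-\infty})\|u\|_0^2$.

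By Lemma \ref{band}(i), the first sum reduces to one integral over $Q$, with $\F_\alpha=\F_{0,1}$. Over $Q$ the potential is scalar, and $K\ge1$ on the orthogonal complement of $e^{\ii l_J\cdot\f}y_1$. Up to another error of the same size, the first sum is therefore a fixed non-zero multiple of $\Phi_{\vartheta_\pm}(u^0)$.
\end{proof}

We can now conclude. The functions $w:=u^0-\vartheta_0v$ and $w+v$ both solve the homogeneous scalar equation over $Q_{1/30}$. The first equals $u^0$ near $\supp\vartheta_-'$, and the second equals $u^0$ near $\supp\vartheta_+'$. Lemmas \ref{chiral}, \ref{mode} and \ref{noflux} give
$$
c\le\|v\|_{Q_{1/100}}\le\|w\|_{Q_{1/100}}+\|w+v\|_{Q_{1/100}}=O(J^{-\infty})(1+\|u\|_0).
$$
Hence $P(g_J)$ grows faster than any power of $J$. \qed

\end{document}
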